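\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of metric-measure Laplacians]
{Stability of metric-measure Laplacians: an exact criterion
and the optimal dependence on dimension}
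\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly at which compact metric-measure spaces the spectrum
of the $\rho$-Laplacian of Burago, Ivanov and Kurylev is continuous.
Under a generalized lower Ricci bound we prove their stability estimate
for the whole spectrum, with a constant that is linear in the dimension
instead of exponential. Linear growth is optimal. Under the
Bishop--Gromov inequality alone, exponential growth cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the paper \cite{BIK} of Burago, Ivanov and Kurylev.
They attach an averaging Laplacian to a metric-measure space and show
that, under regularity assumptions, its low eigenvalues are stable under
perturbations of the space. We ask which assumptions are really needed,
and how large a perturbation can be allowed.

By an \emph{mm-space} we mean a compact metric space $(X,d)$ with a finite
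nonzero Borel measure $\mu$. Balls $B_r(x)$ are open. We write
$V_r(x)=\mu(B_r(x))$ and $\mu^2=\mu\times\mu$.

\begin{definition}
For $\rho>0$, the \emph{$\rho$-Laplacian} of $X$ is
$\Delta^\rho_X=\rho^{-2}(1-P)$, where
$$
 Pu(x)=\frac1{V_\rho(x)}\int_{B_\rho(x)}u\,d\mu .
$$
The operator $P$ is compact and self-adjoint in $L^2(V_\rho\mu)$.
List its positive eigenvalues as $\theta_1\ge\theta_2\ge\dots$ and its
negative ones as $\theta_{-1}\le\theta_{-2}\le\dots$, with multiplicities,
continuing a finite list by zeros. Put
$$
 \la_k(X,\rho)=\rho^{-2}(1-\theta_k),\qquad k\in\Z\setminus\{0\}.
$$
\end{definition}

Below $\rho^{-2}$ this is the numbering of \cite{BIK}. Negative indices
account for the spectrum above $\rho^{-2}$.

The stability theorem of \cite{BIK} has a qualitative and a quantitative
form. The first one, \cite[Theorem 1.2]{BIK}, concerns a length space $X$
with the Bishop--Gromov property
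\begin{equation}\label{e:BG}
 r\mapsto r^{-\Lambda}V_r(x)\ \text{ is non-increasing for every }x\in X.
\end{equation}
It says that Fukaya convergence $X_n\to X$ implies
$\la_k(X_n,\rho)\to\la_k(X,\rho)$ whenever $\la_k(X,\rho)<\rho^{-2}$.
The second one, \cite[Theorem 5.4]{BIK}, concerns $(\ep,\de)$-close spaces.
Here $\ep$ is an additive error in distances and $\de$ is a relative error
in measures, see Section~\ref{s:prelim}. Both spaces have to satisfy a
condition on volumes of spherical layers (SLV) and one on volumes of ball
intersections (BIV). Then their eigenvalues sufficiently far below
$\rho^{-2}$ agree up to a factor $e^{4\de}(1+C\ep/\rho)$.

Later work treats vector bundles \cite{BIKL}, statistical applications
\cite{MM}, and graph approximations of the Laplacian under Ricci bounds
\cite{In}. Closest to our subject is the work of Divol \cite{Di}. He
considers continuous kernels on spaces with coarse doubling and Poincar\'e
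inequalities, and obtains sharper bounds when the approximating space is a
random sample. Consistency for random samples and a fixed continuous
kernel goes back to \cite{LBB}. We keep the kernel of \cite{BIK} and allow
arbitrary perturbations.

Our first result replaces the assumptions of the qualitative theorem by a
necessary and sufficient condition.

\begin{theorem}\label{t:criterion}
Let $X$ be an mm-space and $\rho>0$. The convergence
$\la_k(X_n,\rho)\to\la_k(X,\rho)$ holds for all $k\ne0$ and all sequences
$X_n\to X$ in the sense of Fukaya if and only if
\begin{enumerate}
\item[(a)] $V_\rho(x)>0$ for every $x\in X$, and
\item[(b)] $\mu^2\{(x,y):d(x,y)=\rho\}=0$.
\end{enumerate}
In this case the convergence is uniform in $k$. If {\rm(b)} is violated,
then convergence fails for some sequence and some $k$ with
$\la_k(X,\rho)<\rho^{-2}$.
\end{theorem}

Both (a) and (b) follow from \eqref{e:BG}. For an arbitrary measure of full
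support they hold for all but countably many $\rho$. Moreover, for almost
every $\rho$ each eigenvalue other than $\rho^{-2}$ converges at a linear
rate in the Gromov--Hausdorff--Prokhorov distance (Theorem~\ref{t:rate}).
Theorem~\ref{t:criterion} also gives a positive answer to the question in
\cite[Section 3.3]{BIK} about a membrane with an attached string.

We turn to the quantitative form. In $\R^n$, two $\rho$-balls whose centers
are $\rho$ apart share at most the fraction $(\sqrt3/2)^n$ of their volume.
For this reason the constant $C$ obtained in \cite{BIK} is exponential in
the dimension even for flat tori. To guarantee a small error, that estimate
needs $\ep\le e^{-cn}\rho$. We show that $\ep\ll\rho/n$ is enough.

\begin{theorem}\label{t:ricci}
Let $X$ satisfy the measure contraction property $MCP(K,N)$ of Ohta
\cite{Oh}, where $K\le0$ and $N>1$. Let $Y$ be any mm-space which is
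$(\ep,\de)$-close to $X$, with $\ep\le\rho/4$. Then for all $k\ne0$,
$$
 e^{-a}\la_k(X,\rho)\le\la_k(Y,\rho)\le e^{a}\la_k(X,\rho),
 \qquad a=4\de+53\,(N+|K|\rho^2)\,\frac\ep\rho .
$$
\end{theorem}

The hypothesis holds, for instance, for closed Riemannian manifolds of
dimension at most $N$ and Ricci curvature at least $K$. Nothing is required
of $Y$ or $k$. If almost all pairs of points of $X$ are joined by unique
geodesics, Theorem~\ref{t:stability} gives a better constant. For $K=0$ the
factor $e^a$ then becomes
$$
 e^{4\de}(1-2\ep/\rho)^{-(3N+2)} .
$$

Two examples show the limits of such estimates. On a flat $n$-torus an
$(\ep,0)$-perturbation can change $\la_2$ by the factor $e^{n\ep/\rho}$.
So the term $N\ep/\rho$ is optimal up to an absolute constant, whose best
value we do not determine. Next, one would like to replace measure
contraction by \eqref{e:BG}, and this is impossible. There are length
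spaces satisfying \eqref{e:BG} for which $\ep/\rho$ is exponentially small
in $\Lambda$, while the ratio of the second eigenvalues is exponentially
large.

The main ingredient of Theorem~\ref{t:ricci} is an analogue of the
Bishop--Gromov inequality for energy. On an $MCP(0,N)$ space with almost
everywhere unique geodesics,
$$
 r\mapsto r^{-2N-2}\iint_{d(x,y)<r}(u(x)-u(y))^2\,d\mu^2
$$
is non-increasing for every $u\in L^2(X)$. The coefficient 2 of $N$ cannot
be lowered. Comparison of such energies by subdividing geodesics goes back
to Korevaar and Schoen \cite{KS} and, under measure contraction, to Sturm
\cite{St}. Their estimates serve the limit $r\to0$. We have to compare two
nearly equal radii, with a factor close to~1.

\subsection*{Structure of the paper}
Section~\ref{s:prelim} fixes notation and recalls the tools taken from
\cite{BIK}. Section~\ref{s:examples} contains the examples mentioned above.
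The monotonicity of energy is proved in Section~\ref{s:energy}, and
Theorem~\ref{t:ricci} is deduced from it in Section~\ref{s:stability}.
Section~\ref{s:criterion}, which depends only on Section~\ref{s:prelim},
is devoted to Theorem~\ref{t:criterion}.

\section{Preliminaries}\label{s:prelim}

For $u\in L^2(X)$ and $r>0$ put
$$
 D_r(u)=\frac12\iint_{d(x,y)<r}(u(x)-u(y))^2\,d\mu^2,\qquad
 \|u\|_r^2=\iint_{d(x,y)<r}u(x)^2\,d\mu^2 .
$$
Then $\|\cdot\|_\rho$ is the norm of $L^2(V_\rho\mu)$ and $D_\rho$ is the
quadratic form of $1-P$. If $L^2(X)$ is infinite-dimensional, then for
$k\ge1$
\begin{equation}\label{e:minmax}
 \rho^2\la_k=\inf_{\dim H=k}\ \sup_{0\ne u\in H}\frac{D_\rho(u)}{\|u\|_\rho^2},
 \qquad
 \rho^2\la_{-k}=\sup_{\dim H=k}\ \inf_{0\ne u\in H}\frac{D_\rho(u)}{\|u\|_\rho^2}.
\end{equation}

It is convenient to allow more general kernels. A \emph{graph} on a finite
measure space $(\Omega,\nu)$ is a symmetric measurable function
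$w\colon\Omega^2\to[0,1]$ whose \emph{degree} $V(x)=\int w(x,y)\,d\nu(y)$
is essentially bounded away from zero. The operator
$$
 P_wu(x)=\frac1{V(x)}\int w(x,y)u(y)\,d\nu(y)
$$
is compact and self-adjoint in $L^2(V\nu)$. We define $\theta_k(w)$ as
before. The graph of an mm-space is $\one_{\{d<\rho\}}$, and its
eigenvalues are denoted by $\theta_k(X)$.

Pulling a graph back by a measure-preserving map does not change the
numbers $\theta_k$. Indeed, the new operator acts as $P_w$ on pulled back
functions and vanishes on their orthogonal complement. This is the
splitting argument of \cite[Lemma 5.5]{BIK}.

We use two notions of approximation. A sequence $X_n$ converges to $X$
\emph{in the sense of Fukaya} \cite{Fu} if there are numbers $\eta_n\to0$
and measurable maps $f_n\colon X_n\to X$ which distort distances by less
than $\eta_n$, have $\eta_n$-dense images, and satisfy
$(f_n)_*\mu_n\to\mu$ weakly.

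\begin{definition}\label{d:close}
Spaces $X$ and $Y$ are \emph{$(\ep,\de)$-close} if there is a measure
$\sigma$ on $X\times Y$ whose marginals satisfy
$e^{-\de}\mu_X\le\sigma_X\le\mu_X$ and $e^{-\de}\mu_Y\le\sigma_Y\le\mu_Y$,
and such that
$$
 |d_X(x,x')-d_Y(y,y')|\le2\ep\quad\text{for all }(x,y),(x',y')\in\supp\sigma .
$$
\end{definition}

By \cite[Corollary 4.7]{BIK}, this is equivalent to the original
definition in terms of relative Prokhorov closeness.

\section{Examples}\label{s:examples}

\subsection{Polyhedra of varying dimension}
Let $X$ be a finite connected simplicial complex with a piecewise
Riemannian length metric. Let $\mu$ be the sum of the volume measures of
its maximal faces, whose dimensions may differ. A membrane with a string
is of this type. Condition (a) is clear.

To check (b), fix $x$ and consider $d(x,\cdot)$ inside a maximal face.
This Lipschitz function decreases at unit speed along shortest paths to
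$x$. Hence, away from $x$, its gradient is nonzero wherever it exists.
On the other hand, the gradient of a Lipschitz function vanishes almost
everywhere on each level set. So spheres have measure zero, and
Theorem~\ref{t:criterion} applies for every $\rho$.

\subsection{Flat tori}
Let $X=(\R/2\pi\Z)^n$. Fix $\tau\in(0,1)$ and put $\ep=\tau\rho/2$.
We construct spaces $Y_\rho$, $(\ep,0)$-close to $X$, with
\begin{equation}\label{e:torus}
 \limsup_{\rho\to0}\frac{\la_2(Y_\rho,\rho)}{\la_2(X,\rho)}
 \le(1-\tau)^{n/2}<e^{-n\ep/\rho}.
\end{equation}

Cut $A=\{|\sin x_1|>|\cos x_1|\}$ into finitely many pieces of diameter
less than $(1-\tau)\rho$, and regard $X\setminus A$ as one more piece.
Let $Y_\rho$ be the disjoint union of the closures of the pieces, with the
inherited measure, where $2\ep$ is added to all distances between different
pieces. In the graph of $Y_\rho$, two points outside $A$ are adjacent if
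$d_X<\rho$, and any other two points are adjacent if $d_X<(1-\tau)\rho$.

Let $u=u(x_1)$ be continuous and piecewise smooth, with
$u(x_1+\pi)=-u(x_1)$. By symmetry it is orthogonal to constants on
$Y_\rho$. Put $s=(1-\tau)^{n/2}$. Taylor expansion of $u$ gives
\begin{equation}\label{e:torus2}
 \limsup_{\rho\to0}\,(2n+4)\la_2(Y_\rho,\rho)\le
 \frac{\int_{X\setminus A}(u')^2+s^2\int_A(u')^2}
      {\int_{X\setminus A}u^2+s^2\int_Au^2},
\end{equation}
where we have dropped a factor $(1-\tau)^2$ in the last term of the
numerator. Let $\kappa=\frac4\pi\arctan s$. Take $u$ even, equal to
$\cos\kappa x_1$ on $[0,\frac\pi4]$ and to
$s^{-1}\sin\kappa(\frac\pi2-x_1)$ on $[\frac\pi4,\frac\pi2]$.
Then $u$ is continuous and $u'(\frac\pi4-)=s^2u'(\frac\pi4+)$.
Integration by parts shows that the quotient in \eqref{e:torus2} equals
$\kappa^2$. Since $s^{-1/2}\arctan s$ increases on $(0,1]$, we have
$\kappa^2\le s$. Finally, $(2n+4)\la_2(X,\rho)\to1$ by Fourier series.
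This proves \eqref{e:torus}.

\subsection{Bishop--Gromov spaces with a sensitive spectrum}
Let $n$ be large, $\ell=(4/5)^n$, and $Z=(\R/4\Z)^n$ with the sup-distance.
Normalize the volume $dz$ so that an $s$-ball in $Z$ has volume
$v(s)=\min\{s,2\}^n$. On $X=[-\ell,1+\ell]\times Z$ put
$$
 d((t,z),(t',z'))=\max\{|t-t'|,\ \tfrac12|t-t'|+d_Z(z,z')\},
 \qquad d\mu=h(t)\,dt\,dz,
$$
where $h=2^{-n}$ on $[0,1]$ and $h=1$ on the two end intervals.
This is a length space, being a quotient of a slab in a normed space.

We claim that \eqref{e:BG} holds with $\Lambda=3n+1$. The volume
$V_r(t,z)$ is a sum of two terms
$$
 U(r)=\int_0^{\min\{r,L\}}h(t\pm s)\,v(r-s/2)\,ds,
$$
where $L\le2$ is the distance from $t$ to the respective endpoint.
Since $r-s/2\ge r/2$, differentiation of the integrand contributes at most
$2nU/r$ to $U'$. The upper limit contributes at most $(r/2)^n$, and only
if $r<L$. In that case $U\ge2^{-n}r^{n+1}/(n+1)$. Hence
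$rU'\le(3n+1)U$, as claimed.

Take $\rho=1$ and $u=\operatorname{sign}(t-\frac12)$, which is orthogonal
to constants. The end intervals give
$\|u\|_1^2\ge2\ell^2(1-\ell/2)^n\ge\ell^2$. Points over opposite end
intervals are not adjacent, and each end interval is at distance $\frac12$
from the opposite half of $[0,1]$. Thus
$D_1(u)\le4\ell\,2^{-n}(3/4)^n+4^{-n}$. In both estimates we have omitted
the common factor equal to the volume of $Z$. It follows that
$$
 \la_2(X,1)\le5\,(15/32)^n .
$$

Now let $r=1+2\ell$ and $Y=(X,d/r,\mu)$. As $\diam X\le3$, this space is
$(3\ell,0)$-close to $X$. Its operator $P$ commutes with translations of
$Z$, so we may consider functions $f(t)\chi(z)$ with $\chi$ a character.
For $\chi=1$ we get the kernel $s^n$ on the interval with measure $h\,dt$,
where $s=r-|t-t'|/2\in[r/2,r]$. It lies between $2^{-n}r^n$ and $r^n$.
Comparing Rayleigh quotients with those of a constant kernel, we see that
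the second eigenvalue of $1-P$ on such functions is at least $2^{-n}$.
For $\chi\ne1$ the kernel of $P$ is multiplied by the mean of $\chi$ over
$[-s,s]^n$. The modulus of this mean is at most
$\sup_{x\ge\pi/4}|\sin x|/x<0.91$, so on these functions $\|P\|\le0.91$.
Therefore $\la_2(Y,1)\ge2^{-n}$.

Thus $X$ and $Y$ are length spaces satisfying \eqref{e:BG} with
$\Lambda=3n+1$, and
$$
 \de=0,\qquad \frac\ep\rho=3\Bigl(\frac45\Bigr)^n,\qquad
 \frac{\la_2(Y,\rho)}{\la_2(X,\rho)}\ge\frac15\Bigl(\frac{16}{15}\Bigr)^n .
$$

\section{Measure contraction and monotonicity of energy}\label{s:energy}

The main result of this section is Theorem~\ref{t:energy}. We begin with
the form of measure contraction that it uses.

Let $\Gamma$ be the compact space of constant speed minimizing geodesics
$\ga\colon[0,1]\to X$, and let $|\ga|$ denote length. For any map $\ga$
defined on $[0,1]$ and $0<t\le1$, its initial and final parts are
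$$
 \ga^t(s)=\ga(ts),\qquad \ga_t(s)=\ga(1-t+ts).
$$

\begin{definition}[MC conditions]
Let $N\ge1$ and $R>0$. A space $X$ satisfies $MC(N,R)$ if there is a Borel
measure $\Pi$ on $\Gamma$ under which $(\ga(0),\ga(1))$ has distribution
$\mu^2|_{\{d<R\}}$, and $(\ga(0),\ga(t))$ has distribution at most
$t^{-N}\mu^2$ for each $t\in(0,1]$.

It satisfies $MC^*(N,R)$ if, in addition, $\Pi$ is invariant under reversal
of geodesics and $\ga^t$ has distribution at most $t^{-N}\Pi$.
\end{definition}

If $\mu^2$-almost every pair is joined by a unique geodesic, then $MC$
implies $MC^*$. Indeed, $\ga$, its reverse, and $\ga^t$ are then almost
surely determined by their endpoints. Such uniqueness holds on Riemannian
manifolds and on $RCD(K,N)$ spaces \cite{GRS}.

Ohta's condition $MCP(K,N)$ with $K\le0$ provides, for every $x\in X$, a
measure $\Pi_x$ on geodesics starting at $x$ such that $\ga(1)$ has
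distribution $\mu$ and the image of
$$
 t\Bigl(\frac{\sinh(t\kappa|\ga|)}{\sinh(\kappa|\ga|)}\Bigr)^{N-1}\Pi_x,
 \qquad \kappa=\sqrt{|K|/(N-1)},
$$
under $\ga\mapsto\ga(t)$ is at most $\mu$. (The weight is $t^N$ if
$\kappa|\ga|=0$.) The set of admissible pairs $(x,\Pi_x)$ is compact, so
$\Pi_x$ can be chosen Borel in $x$. Restrict $\int\Pi_x\,d\mu(x)$ to
$\{|\ga|<R\}$. Since $s\coth s\le1+s^2/3$, the weight there is at least
$t^{N+|K|R^2/3}$. Hence
\begin{equation}\label{e:MCP}
 MCP(K,N)\ \Longrightarrow\ MC(N+|K|R^2/3,\,R).
\end{equation}

\begin{theorem}\label{t:energy}
Suppose that $X$ satisfies $MC(N,R)$ and $q=18N$, or that $X$ satisfies
$MC^*(N,R)$ and $q=2N+2$. Then $r^{-N}V_r(x)$, for almost every $x$, and
$r^{-q}D_r(u)$, for every $u\in L^2(X)$, are non-increasing functions of
$r\in(0,R]$.
\end{theorem}

The exponent $2N+2$ comes from an inequality for functions of one variable.
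For a functional $E$ on maps of $[0,1]$, define its averages over initial
and final parts by
$$
 \cA E(f)=\int_0^1E(f^t)\,t^{N-1}dt,\qquad
 \cB E(f)=\int_0^1E(f_t)\,t^{N-1}dt .
$$

\begin{lemma}\label{l:line}
For continuous $f\colon[0,1]\to\R$ put
$$
 M(f)=N\int_0^1f(s)s^{N-1}ds,\quad
 F(f)=(f(1)-f(0))^2,\quad G(f)=(f(1)-M(f))^2 .
$$
Let $c=\frac{N+1}{N+2}$. Then $\cA(F-cG)\ge0$ and
\begin{equation}\label{e:line}
 F\le(2N+2)\bigl(\cA(F-cG)+c\,\cB G\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $m(t)=M(f^t)$ satisfies $tm'=N(f-m)$. Hence
$$
 \frac d{dt}\bigl[t^N(m(t)-f(0))^2\bigr]
 =Nt^{N-1}\bigl[(f(t)-f(0))^2-(f(t)-m(t))^2\bigr].
$$
Integration gives the first of the identities
\begin{equation}\label{e:ident}
 \cA(F-G)=\frac{(M-f(0))^2}N,\qquad \cA G=\int_0^1(f(s)-M)^2s^{N-1}ds .
\end{equation}
The second follows by subtracting the first from
$\cA F=\int_0^1(f(s)-f(0))^2s^{N-1}ds$. In particular
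$\cA(F-cG)\ge\cA(F-G)\ge0$.

Let $M_1=(N+1)\int_0^1f(s)s^Nds$. We have
$t^NM(f_t)=N\int_{1-t}^1f(s)(s-1+t)^{N-1}ds$, so Fubini's theorem gives
$M_1=(N+1)\int_0^1M(f_t)\,t^Ndt$. Since $f_t(1)=f(1)$, the Cauchy--Schwarz
inequality yields
$$
 |f(1)-M_1|\le(N+1)\int_0^1\sqrt{G(f_t)}\,t^Ndt
 \le\frac{N+1}{\sqrt{N+2}}\sqrt{\cB G}.
$$
With respect to $s^{N-1}ds$, the function $(N+1)s-N$ has integral $0$ and
its square has integral $1/(N+2)$. Therefore, by \eqref{e:ident},
$$
 |M_1-M|=\Bigl|\int_0^1(f(s)-M)\bigl((N+1)s-N\bigr)s^{N-1}ds\Bigr|
 \le\frac{\sqrt{\cA G}}{\sqrt{N+2}} .
$$
Adding the two bounds and using Cauchy--Schwarz again, we get
$$
 G\le(N+1)\cB G+\cA G .
$$
Finally, $f(1)-f(0)=(M-f(0))+(f(1)-M)$, whence
$$
 \frac F{2N+2}\le\frac{(M-f(0))^2}N+\frac G{N+2}
 \le\cA(F-G)+\frac{\cA G}{N+2}+c\,\cB G .
$$
This is \eqref{e:line}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:energy}]
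For a bounded Borel function $E$ on $\Gamma$ put
$I_E(r)=\int_{|\ga|<r}E\,d\Pi$. For $E\ge0$ and $0\le r'<r\le R$ we have
\begin{equation}\label{e:contract}
 t^N\int_{r'\le|\ga|<r}E(\ga^t)\,d\Pi\le\int_{tr'\le|\ga|<tr}E\,d\Pi .
\end{equation}
Under $MC$ this holds if $E$ depends only on the endpoints. Under $MC^*$ it
holds for every $E\ge0$, and also with $\ga_t$ in place of $\ga^t$.

Taking $r'=0$ and $E=\one_A(\ga(0))$ for arbitrary Borel sets $A$, we get
$t^NV_r\le V_{tr}$ almost everywhere. Rational radii and left continuity
in $r$ now give the claim about volumes.

Each $D_r$ is a bounded form on $L^2(X)$, so we may assume that $u$ is
continuous. Regard $F$ and $G$ as continuous functions on $\Gamma$ by
substituting $f=u\circ\ga$. Then $I_F(r)=2D_r(u)$.

First assume $MC(N,R)$. As in \cite[Lemma 5.6]{BIK}, we average over the
intersection of two balls, but we first move one center towards the other.
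Fix $r$. Let $Q(x)$ be the mean of $(u(x)-u)^2$ over $B_r(x)$ (zero if this
ball has measure zero), and let $Q_i(\ga)=Q(\ga(i))$ for $i=0,1$. Then
$I_{Q_0}(r)=I_{Q_1}(r)=I_F(r)$.

Let $|\ga|<r$, $x=\ga(0)$, $y=\ga(1)$ and $z=\ga(t)$. The set
$U=B_r(y)\cap B_r(z)$ contains $B_{tr}(y)$ and $B_{tr}(z)$. The
distributions of $y$ and $z$ are absolutely continuous with respect to
$\mu$. Hence for almost all $(\ga,t)$,
$$
 \mu(U)\ge t^N\max\{V_r(y),V_r(z)\}>0 .
$$
Split $u(x)-u(y)$ into three increments along the chain $x,z,p,y$, square,
and average over $p\in U$. This gives
$$
 t^NF(\ga)\le3\bigl(F(\ga^t)+Q_1(\ga^t)+Q_1(\ga)\bigr).
$$
Integrating against $2Nt^{N-1}dt$, we obtain
\begin{equation}\label{e:chain}
 F\le6N(\cA F+\cA Q_1)+6Q_1 .
\end{equation}
We integrate \eqref{e:chain} over the layer $\{r'\le|\ga|<r\}$, $r'>0$.
By the symmetry of $\mu^2$, the last term can be replaced by
$6Q_0=6N\cA Q_0$. For $E=F,Q_0,Q_1$, \eqref{e:contract} gives
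$$
 \int_{r'\le|\ga|<r}\cA E\,d\Pi
 \le\int_0^1\frac{dt}t\int_{tr'\le|\ga|<tr}E\,d\Pi
 \le\log(r/r')\,I_E(r).
$$
Hence $I_F(r)-I_F(r')\le18N\log(r/r')\,I_F(r)$. So the monotone function
$I_F$ is locally Lipschitz on $(0,R]$ and $rI_F'\le18N\,I_F$ almost
everywhere. This settles the first case.

Now assume $MC^*(N,R)$. Let $E$ be continuous, possibly changing sign, and
such that $\cA E\ge0$. Note that
$t^N\cA E(\ga^t)=\int_0^tE(\ga^s)s^{N-1}ds$. Applying \eqref{e:contract}
to $\cA E$ with $r'=0$, we get
\begin{align*}
 I_{\cA E}(r)-I_{\cA E}(tr)
 &\le\int_{|\ga|<r}\bigl(\cA E(\ga)-t^N\cA E(\ga^t)\bigr)\,d\Pi\\
 &=\int_{|\ga|<r}\int_t^1E(\ga^s)s^{N-1}ds\,d\Pi
 =(1-t)\bigl(I_E(r)+o(1)\bigr)
\end{align*}
as $t\uparrow1$. The same holds with $\cB$ in place of $\cA$.
Integrate \eqref{e:line} over $\{tr\le|\ga|<r\}$ and use these estimates
for $\cA(F-cG)$ and $\cB G$. The contributions of $G$ cancel, so at every
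point of differentiability
$$
 rI_F'(r)\le(2N+2)\bigl(I_{F-cG}(r)+c\,I_G(r)\bigr)=(2N+2)\,I_F(r).
$$
Since $I_F$ is locally Lipschitz, this completes the proof.
\end{proof}

Smooth functions on manifolds suggest the exponent $N+2$. It is not valid
under measure contraction, as the following example shows.

\begin{example}
Suppose that $r^{-bN}D_r(u)$ is non-increasing on all $MC^*(N,1)$ spaces
with large $N$. We show that $b\ge2$.

A convex body in an $n$-dimensional normed space, with a density $h$ such
that $h((1-t)x+ty)\ge t^{N-n}h(y)$, satisfies $MC^*(N,1)$. To see this,
take $\Pi$ concentrated on straight segments.

The cube $Z=[0,2]^{2m}$ with the sup-norm contains two $m$-point sets such
that distances within each set equal $\frac32$ and distances between the
sets equal $\frac34$. Approximate the uniform measures on these sets by
smooth positive probability densities $\alpha$, $\beta$, so that
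\begin{gather*}
 p:=(\alpha\times\beta)\{d<1\}\ge1/2,\\
 p':=(\alpha\times\alpha+\beta\times\beta)\{d<1\}\le3/m .
\end{gather*}
Equip $[0,1]\times Z$ with the sup-norm and the density
$$
 h(s,z)=J(1-s)^{J-1}\alpha(z)+Js^{J-1}\beta(z).
$$
Since $\log\alpha$ and $\log\beta$ are Lipschitz and $e^{t-1}\ge t$, the
condition on $h$ holds with $N=J+O(1)$ as $J\to\infty$.

Let $u=\one_{\{s<a/J\}}-\one_{\{s>1-a/J\}}$. The variable $Js$ under the
first summand of $h$, and $J(1-s)$ under the second, become standard
exponential as $J\to\infty$. So for $0\le y\le a$ the energy
$D_{1-y/J}(u)$ tends to
$$
 \Psi(y)=(2p+p')e^{-a}(1-e^{-a})
 +4p\Bigl((1-e^{-a})^2-\int_0^y\xi e^{-\xi}d\xi\Bigr).
$$
By our assumption $e^{by}\Psi(y)$ is non-decreasing, so
$-\Psi'(a)\le b\Psi(a)$. Letting $a\to0$ gives $4p\le b(2p+p')$.
Letting $m\to\infty$ gives $b\ge2$.
\end{example}

\section{Stability of eigenvalues}\label{s:stability}

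We can now prove the precise version of Theorem~\ref{t:ricci}.

\begin{theorem}\label{t:stability}
Let $0\le\ep<\rho/2$ and let $Y$ be $(\ep,\de)$-close to $X$. Suppose that
$X$ satisfies $MC(N,\rho+2\ep)$ and $L=19N$, or that $X$ satisfies
$MC^*(N,\rho+2\ep)$ and $L=3N+2$. Then for all $k\ne0$,
$$
 e^{-4\de}\Bigl(1-\frac{2\ep}\rho\Bigr)^{L}\la_k(X,\rho)\le\la_k(Y,\rho)
 \le e^{4\de}\Bigl(1-\frac{2\ep}\rho\Bigr)^{-L}\la_k(X,\rho).
$$
\end{theorem}

The next proposition reduces this to a comparison of nearby radii on $X$
alone. Its proof adapts the coupling argument of \cite[Section 5]{BIK}.

\begin{proposition}\label{p:compare}
Let $0\le\ep<\rho/2$ and $1\le a\le b$. Suppose that for $r=\rho-2\ep$ and
for $r=\rho$ the space $X$ satisfies
$$
 V_{r+2\ep}\le aV_r\ \text{ a.e.},\qquad D_{r+2\ep}\le bD_r .
$$
If $Y$ is $(\ep,\de)$-close to $X$, then for all $k\ne0$ each of
$\la_k(X,\rho)$, $\la_k(Y,\rho)$ is at most $e^{4\de}ab$ times the other.
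\end{proposition}

\begin{proof}
Take $\sigma$ from Definition~\ref{d:close}. On
$\Omega=\supp\sigma\times[0,1]$ consider the measures
$$
 \nu_X=\frac{d\mu_X}{d\sigma_X}(x)\,(\sigma\times dt),\qquad
 \nu_Y=\frac{d\mu_Y}{d\sigma_Y}(y)\,(\sigma\times dt).
$$
They project to $\mu_X$ and $\mu_Y$. Both densities lie in $[1,e^\de]$, so
$e^{-\de}\nu_X\le\nu_Y\le e^\de\nu_X$. Define $D^X_r$ and $\|\cdot\|_{X,r}$
on $L^2(\Omega)$ using $\nu_X$ and the pull-back of $d_X$, and do the same
for $Y$. Pull-backs preserve the eigenvalues, and $L^2(\Omega)$ is
infinite-dimensional. So the spectra of $X$ and $Y$ are given by
\eqref{e:minmax} applied to these forms.

Write $u\in L^2(\nu_X)$ as $u=\bar u+g$, where $\bar u$ is a function of
$x$ and $g$ is orthogonal to all such functions. Then
$$
 D_r^X(u)=D_r(\bar u)+\int V_r\,g^2\,d\nu_X,\qquad
 \|u\|_{X,r}^2=\int V_r\,u^2\,d\nu_X .
$$
Since $a\le b$, for both values of $r$ we get $D^X_{r+2\ep}\le bD_r^X$ and
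$\|u\|^2_{X,r+2\ep}\le a\|u\|^2_{X,r}$. In $\Omega^2$ we have
$$
 \{d_X<\rho-2\ep\}\subset\{d_Y<\rho\}\subset\{d_X<\rho+2\ep\}.
$$
Hence $D^Y_\rho$ and $D^X_\rho$ agree up to the factor $e^{2\de}b$, and the
squared norms agree up to the factor $e^{2\de}a$. It remains to apply
\eqref{e:minmax}.
\end{proof}

\begin{remark}
The proof of \cite[Lemma 5.6]{BIK} shows that the SLV and BIV conditions
at the radii $\rho-2\ep$ and $\rho$ imply the assumptions of
Proposition~\ref{p:compare} with $a=b=1+C\ep/\rho$. So under these
conditions too, nothing has to be assumed about $Y$ or $k$.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{t:stability}]
For both values of $r$ we have $(r+2\ep)/r\le(1-2\ep/\rho)^{-1}$.
By Theorem~\ref{t:energy}, Proposition~\ref{p:compare} applies with
$a=(1-2\ep/\rho)^{-N}$ and $b=(1-2\ep/\rho)^{-q}$. In both cases $N+q=L$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:ricci}]
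Since $\rho+2\ep\le\frac32\rho$, \eqref{e:MCP} shows that $X$ satisfies
$MC(N+|K|\rho^2,\rho+2\ep)$. Apply Theorem~\ref{t:stability}, and note that
$-\log(1-2\ep/\rho)\le(4\log2)\,\ep/\rho$ and $76\log2<53$.
\end{proof}

\section{The convergence criterion}\label{s:criterion}

In this section we prove Theorem~\ref{t:criterion} together with a rate of
convergence. Normalizing measures affects neither the spectra nor Fukaya
convergence, so all measures here are probability measures.

We start with a quantitative form of the continuity of eigenvalues known
from the theory of dense graph limits \cite{BCLSV}.

\begin{lemma}\label{l:L1}
Let $w,w'$ be graphs on a probability space, both with degrees at least
$v$. Then for all $k\ne0$,
$$
 \max\{\theta_k(w)^2,\theta_k(w')^2\}\,|\theta_k(w)-\theta_k(w')|
 \le2v^{-3}\|w-w'\|_{L^1}.
$$
\end{lemma}

\begin{proof}
The operator $P_w$ is conjugate to the operator $T$ on $L^2(\nu)$ with
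kernel $T(x,y)=w(x,y)/\sqrt{V(x)V(y)}$. Define $T'$ likewise, and put
$E=\|w-w'\|_{L^1}$. We have $\int T(x,y)^2d\nu(y)\le1/v$. Since
$\|V-V'\|_{L^1}\le E$, the kernels of $T$ and $T'$ differ in $L^1$ by at
most $v^{-1}E+v^{-2}E\le2v^{-2}E$.

Let $k>0$ and, say, $\theta=\theta_k(w)>\theta_k(w')$. A unit vector $u$
in the span of the first $k$ eigenfunctions of $T$ has the form $Tg$ with
$\|g\|\le1/\theta$. Hence $u^2\le v^{-1}\theta^{-2}$ almost everywhere, and
$\langle T'u,u\rangle\ge\theta-2v^{-3}\theta^{-2}E$. By the max-min
principle the same lower bound holds for $\theta_k(w')$. For $k<0$, apply
this argument to $-T$ and $-T'$.
\end{proof}

We write $d_{GHP}(X,Y)<\eta$ if there is a metric on $X\sqcup Y$, extending
the given ones, in which both the Hausdorff distance between the spaces and
the Prokhorov distance between the measures are less than $\eta$. Fukaya
convergence implies $d_{GHP}(X_n,X)\to0$, see the beginning of the proof of
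\cite[Proposition 4.5]{BIK}.

\begin{theorem}\label{t:rate}
Let $X$ and $\rho$ satisfy {\rm(a)}. There are $C,\eta_0>0$, depending on
$X$ and $\rho$, such that $d_{GHP}(X,Y)<\eta\le\eta_0$ implies
$$
 \max\{\theta_k(X)^2,\theta_k(Y)^2\}\,|\theta_k(X)-\theta_k(Y)|
 \le C\bigl(\eta+\mu^2\{|d-\rho|\le2\eta\}\bigr)
$$
for all $k\ne0$.
\end{theorem}

The right-hand side is $O(\eta)$ whenever the monotone function
$r\mapsto\mu^2\{d<r\}$ is differentiable at $\rho$. This is the case for
almost every $\rho$.

\begin{proof}
By (a) and compactness, there is $s>0$ such that
$d(x,\supp\mu)\le\rho-2s$ for all $x$. Hence $V_{\rho-s}\ge2v$ on $X$,
where $2v=\inf_{\supp\mu}V_s>0$. Put $\eta_0=\min\{s/2,v\}$.
Given $y\in Y$, choose $x\in X$ with $d(x,y)\le\eta$. Then
$\mu_Y(B_\rho(y))\ge V_{\rho-2\eta}(x)-\eta\ge v$.

By Strassen's theorem \cite{Str}, the bound on the Prokhorov distance gives
a coupling $\sigma$ of $\mu$ and $\mu_Y$ with $\sigma\{d>\eta\}\le\eta$.
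Pull the graphs of $X$ and $Y$ back to $(X\times Y,\sigma)$. They agree at
a pair $(x,y),(x',y')$ unless $d(x,y)>\eta$, or $d(x',y')>\eta$, or
$|d(x,x')-\rho|\le2\eta$. So their $L^1$ distance is at most
$2\eta+\mu^2\{|d-\rho|\le2\eta\}$, and Lemma~\ref{l:L1} applies.
\end{proof}

The necessity of (b) rests on the following lemma. An arbitrarily small
perturbation can turn pairs at distance exactly $\rho$ into edges. We do
this in two ways which agree on average, and compare the results.

\begin{lemma}\label{l:rigid}
Suppose that $\theta_k(X_n)\to\theta_k(X)$ for all sequences $X_n\to X$
and all $k$ with $\theta_k(X)>0$. Let $S=\{d=\rho\}\subset X^2$. Then every
eigenfunction $u$ of $P$ with positive eigenvalue satisfies $u(x)=u(y)$ for
$\mu^2$-almost all $(x,y)\in S$.
\end{lemma}

\begin{proof}
Write $\theta_j=\theta_j(X)$ and $v=\inf_{\supp\mu}V_\rho>0$. Fix disjoint
Borel sets $A,B$ of diameter less than $\rho$, and let
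$S'=S\cap((A\times B)\cup(B\times A))$. For a probability vector
$p=(p_1,\dots,p_m)$, define a graph on $(X\times\{1,\dots,m\},\mu\times p)$
by
$$
 w_p((x,i),(y,j))=\one_{\{d(x,y)<\rho\}}+\one_{S'}(x,y)\one_{\{i=j\}} .
$$
We claim that
\begin{equation}\label{e:wp}
 \theta_k(w_p)=\theta_k\quad\text{whenever }\theta_k>0 .
\end{equation}

Partition $X$ into finitely many Borel cells of diameter less than $\rho$,
two of which are $A$ and $B$. Let $W$ be the set of pairs $(C,i)$, where
$C$ is a cell and $1\le i\le m$. Make it a metric space by putting
$d_W((A,i),(B,i))=\rho/2$ and letting all other nonzero distances be $\rho$.
For $n\ge2$, let $X_n=X\times W$ with the metric
$(1-\frac1n)d+\frac1nd_W$. Its measure is the image of $\mu\times p$ under
the map $(x,i)\mapsto(x,(C(x),i))$, where $C(x)$ is the cell of $x$.
The projections to $X$ show that $X_n\to X$. The pulled back graphs of
$X_n$ have degrees at least $v$. They converge to $w_p$ pointwise, because
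points at distance $\rho$ lie in different cells. Now \eqref{e:wp} follows
from Lemma~\ref{l:L1}.

Fix $k\ge1$ with $\theta_k>\theta_{k+1}$, and $m\ge2$ with
$1/(mv)<\theta_k$. Consider the graph
$\bar w=\one_{\{d<\rho\}}+\frac1m\one_{S'}$ on $X$, with degree $\bar V$.
First let $p$ be uniform on $m$ letters. On functions independent of $i$,
$P_{w_p}$ acts as $P_{\bar w}$. On their orthogonal complement, where
$\sum_if(x,i)=0$, it acts by
$$
 f\mapsto\frac1{m\bar V(x)}\int\one_{S'}(x,y)f(y,i)\,d\mu(y),
$$
so its eigenvalues there are at most $1/(mv)$. Hence \eqref{e:wp} gives
$\theta_j(\bar w)=\theta_j$ for $1\le j\le k$. Let $u_1,\dots,u_k$ be
corresponding orthonormal eigenfunctions of $P_{\bar w}$.

Next let $p$ have $m+1$ positive entries with $\sum p_i^2=1/m$. Such a
vector exists by continuity, and its entries are not all equal. The average
of $w_p$ over $i$ and $j$ is again $\bar w$. So on functions of $x$ alone,
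$w_p$ and $\bar w$ define the same inner product and the same quadratic
form. Thus $u_1,\dots,u_k$ are orthonormal for $w_p$, and by \eqref{e:wp}
their Rayleigh quotients are $\theta_1(w_p),\dots,\theta_k(w_p)$.
By induction on $j$, the function $u_j$ maximizes the Rayleigh quotient on
the orthogonal complement of $u_1,\dots,u_{j-1}$, and is therefore an
eigenfunction of $P_{w_p}$. Explicitly, with
$g_j(x,y)=u_j(y)-\theta_ju_j(x)$,
$$
 \int_{B_\rho(x)}g_j(x,y)\,d\mu(y)+p_i\int\one_{S'}(x,y)\,g_j(x,y)\,d\mu(y)=0
$$
for all $i$ and almost all $x$. Since the $p_i$ are not all equal, both
integrals vanish.

The vanishing of the first integral means that the $u_j$ are eigenfunctions
of $P$. Being linearly independent, they span all its eigenspaces with
eigenvalues at least $\theta_k$. Every positive eigenvalue is covered by
some choice of $k$. Integrating the second integral over $x\in A$, we
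conclude that
$$
 \iint_{S\cap(A\times B)}\bigl(u(y)-\theta u(x)\bigr)\,d\mu^2=0
 \quad\text{whenever }Pu=\theta u,\ \theta>0 .
$$
This extends to arbitrary Borel sets $A,B$: cut them by a finite partition
into cells of diameter less than $\rho$, and note that the square of a cell
misses $S$. Hence $u(y)=\theta u(x)$ almost everywhere on $S$. By symmetry
also $u(x)=\theta u(y)$. Subtracting gives $(1+\theta)(u(x)-u(y))=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:criterion}]
Assume (a) and (b). The right-hand side in Theorem~\ref{t:rate} then tends
to $0$ with $\eta$. The left-hand side is at least
$|\theta_k(X)-\theta_k(Y)|^3$, because the two eigenvalues cannot have
opposite signs. This gives convergence, uniformly in $k$.

Suppose that $V_\rho(x_0)=0$ for some $x_0$. Adding an atom of mass $1/n$
at $x_0$ and normalizing, we get a sequence $X_n\to X$. The atom is a
separate component of the graph. So $X_n$ has the spectrum of $X$ with one
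more zero eigenvalue. If $k$ is the first positive index with
$\la_k(X,\rho)>0$, then $\la_k(X_n,\rho)=0$, and convergence fails.

Finally, suppose that (b) is violated, but all eigenvalues of $X$ below
$\rho^{-2}$ are stable. Then Lemma~\ref{l:rigid} applies. Choose Borel sets
$A,B$ of diameter less than $\rho$ such that $S_0=S\cap(A\times B)$ has
positive measure. Put
$$
 f(x)=\frac{\mu\{y:(x,y)\in S_0\}}{V_\rho(x)},\qquad
 g(y)=\frac{\mu\{x:(x,y)\in S_0\}}{V_\rho(y)},\qquad \varphi=f-g .
$$
For an eigenfunction $u$ of $P$ with positive eigenvalue we have, in
$L^2(V_\rho\mu)$,
$$
 \langle\varphi,u\rangle=\iint_{S_0}(u(x)-u(y))\,d\mu^2=0 .
$$
Therefore $\langle P\varphi,\varphi\rangle\le0$. On the other hand,
$f(x)f(y)=g(x)g(y)=0$ when $d(x,y)\ge\rho$. Hence
$$
 \langle P\varphi,\varphi\rangle=\iint_{d<\rho}\varphi(x)\varphi(y)\,d\mu^2
 =\Bigl(\int\varphi\,d\mu\Bigr)^2+2\iint_{d\ge\rho}f(x)g(y)\,d\mu^2 .
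$$
This is positive, since $f(x)g(y)>0$ almost everywhere on $S_0$.
The contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLSV} C.~Borgs, J.~Chayes, L.~Lov\'asz, V.~S\'os, K.~Vesztergombi,
\emph{Convergent sequences of dense graphs II. Multiway cuts and statistical
physics}, Ann. of Math. 176 (2012), 151--219.

\bibitem{BIK} D.~Burago, S.~Ivanov, Y.~Kurylev,
\emph{Spectral stability of metric-measure Laplacians},
Israel J. Math. 232 (2019), 125--158; arXiv:1506.06781.

\bibitem{BIKL} D.~Burago, S.~Ivanov, Y.~Kurylev, J.~Lu,
\emph{Approximations of the connection Laplacian spectra}, arXiv:2012.09997.

\bibitem{Di} V.~Divol,
\emph{Spectral stability of empirical metric-measure Laplacians},
arXiv:2608.23150.

\bibitem{Fu} K.~Fukaya,
\emph{Collapsing of Riemannian manifolds and eigenvalues of Laplace operator},
Invent. Math. 87 (1987), 517--547.

\bibitem{GRS} N.~Gigli, T.~Rajala, K.-T.~Sturm,
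\emph{Optimal maps and exponentiation on finite-dimensional spaces with Ricci
curvature bounded from below}, J. Geom. Anal. 26 (2016), 2914--2929.

\bibitem{In} M.~Inagaki,
\emph{Spectral convergence of graph Laplacians with Ricci curvature bounds
and in non-collapsed Ricci limit spaces}, arXiv:2506.07427.

\bibitem{KS} N.~Korevaar, R.~Schoen,
\emph{Sobolev spaces and harmonic maps for metric space targets},
Comm. Anal. Geom. 1 (1993), 561--659.

\bibitem{LBB} U.~von Luxburg, M.~Belkin, O.~Bousquet,
\emph{Consistency of spectral clustering}, Ann. Statist. 36 (2008), 555--586.

\bibitem{MM} G.~Mordant, A.~Munk,
\emph{Statistical analysis of random objects via metric measure Laplacians},
arXiv:2204.06493.

\bibitem{Oh} S.~Ohta,
\emph{On the measure contraction property of metric measure spaces},
Comment. Math. Helv. 82 (2007), 805--828.

\bibitem{Str} V.~Strassen,
\emph{The existence of probability measures with given marginals},
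Ann. Math. Statist. 36 (1965), 423--439.

\bibitem{St} K.-T.~Sturm,
\emph{Diffusion processes and heat kernels on metric spaces},
Ann. Probab. 26 (1998), 1--55.

\end{thebibliography}

\end{document}
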